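\documentclass[aps,pre,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact glassy dynamics of a dense Brownian hard-disk fluid in a narrow channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard disks in a narrow channel are believed to relax through the diffusion and annihilation of defects in their zigzag order. Transition-state estimates and simulations based on this picture have given the exponential growth of the relaxation time $\tau_D$ and the long-time value of the dynamical length. Here the picture is derived from the microscopic motion, for Brownian disks. We prove that, as the longitudinal force tends to infinity, all multi-time correlation functions of the transverse coordinates converge to those of the continuum Glauber--Ising chain. There is no adjustable parameter: $\tau_D$ is obtained with its exact prefactor. The mean-square displacement, the four-point susceptibility and the dynamical length follow in closed form for all $t/\tau_D$. The limiting autocorrelation function is $\erfc\sqrt{t/\tau_D}$, which is not a stretched exponential.
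\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Hard disks in a narrow channel form one of the few off-lattice fluids in which slow dynamics can be traced to a known kind of structural order \cite{Bowles,GM,RGM}. We take the disk diameter and $k_BT$ to be unity. Disk $j$ has its center at $(x_j,y_j)$, with height $|y_j|\le h/2$. For $0<h\le\sqrt3/2$ the disks stay in single file and only neighbors can touch. At contact, two disks whose heights differ by $d$ are a distance $a(d)=\sqrt{1-d^2}$ apart along the channel. A large longitudinal force $f$ presses the disks into a zigzag, in which the spin
\begin{equation}
 s_j=(-1)^j\sign y_j
\end{equation}
is constant. A bond with $s_j\ne s_{j+1}$ is a defect. We write $\theta$ for the concentration of defects and $\xi$ for the correlation length of the spins, counted in disks. It is convenient to define
\begin{gather}
 a_0=a(h),\qquad a_1=a(h/2),\qquad b_0=h/a_0,\qquad b_1=h/(2a_1),\nonumber\\
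 \Delta_a=1-a_0,\qquad \Delta_b=2a_1-1-a_0,\qquad \Delta_c=2\Delta_a+\Delta_b .
\end{gather}
Here $\Delta_a>0$ is the extra length taken up by a defect, and $\Delta_b>0$ is the further length it needs in order to move.

The statics can be solved by a transfer matrix \cite{Kofke,Varga,GM} and are now known in great detail \cite{Hu,Montero}. Much less is established about the dynamics. Bowles and Saika-Voivod \cite{Bowles} observed activated hopping in simulations. Godfrey and Moore \cite{GM} used transition-state theory, with the assumption that defects diffuse, to estimate an equilibration time $\tau_D\sim e^{f\Delta_c}$. Robinson, Godfrey and Moore \cite{RGM} then studied caging and overlap correlations by molecular dynamics. They found a dynamical length $\xi_4(t)$ that grows to about $\xi/2$ on the time scale $\tau_D$, and a four-point susceptibility $\chi_4(t)$ that saturates at $\xi/4$. Both limiting values follow from the statics. They also suggested that $R(t)=\langle y_j(0)y_j(t)\rangle$ decays as $\exp(-\sqrt{t/\tau_D})$. We know of no derivation of the defect dynamics from the motion of the disks, and no calculation of the full time dependence of these quantities for this fluid.

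In this paper we supply both. Our disks are Brownian, with unit bare diffusion coefficient and normal reflection at contacts, whereas those simulated in Ref.~\cite{RGM} move ballistically. We shall show that the diffusion coefficient of a defect and the equilibration time are, for large $f$,
\begin{equation}
 D=\frac{2b_0^3}{(b_0+b_1)^2}\sqrt{\frac{a_1}{\pi}}\;f^{3/2}e^{-f\Delta_b},
 \qquad
 \tau_D=\frac{\xi^2}{D}\simeq\frac{(b_0+b_1)^2}{128\,b_0^3}\sqrt{\frac{\pi}{a_1}}\;f^{-3/2}e^{f\Delta_c}.
 \label{D}
\end{equation}
The precise statement, which is our main result, concerns the infinite system in equilibrium. \emph{Fix $h$ and finitely many points $(z_i,T_i)$, and put $j_i=\lfloor\xi z_i\rfloor$ and $t_i=\tau_DT_i$. Then}
\begin{equation}
 \lim_{f\to\infty}\Big\langle\prod_i\frac2h(-1)^{j_i}y_{j_i}(t_i)\Big\rangle
 =\Big\langle\prod_iS(z_i,T_i)\Big\rangle ,
 \label{main}
\end{equation}
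\emph{where $S=\pm1$ is the stationary continuum Glauber chain.}

This chain is the low-temperature limit of Glauber's model \cite{Glauber}, whose domain walls diffuse, annihilate and are created in pairs. Its correlations are specified as follows (see Refs.~\cite{TZ,GTZ} for the use of such hierarchies). At equal times, for $z_1\le\dots\le z_m$, they vanish if $m$ is odd and otherwise equal
\begin{equation}
 \exp[-(z_2-z_1)-(z_4-z_3)-\dots-(z_m-z_{m-1})].
 \label{static}
\end{equation}
The correlation $F_m(z_1,\dots,z_m,T)$ of $m$ spins at time $T$ with a given product of earlier spins is the bounded solution of
\begin{equation}
 \partial_TF_m=\Big(\sum_{i=1}^m\partial_i^2-m\Big)F_m\quad(z_1<\dots<z_m),
 \qquad F_m\big|_{z_i=z_{i+1}}=F_{m-2},
 \label{hier}
\end{equation}
where the two equal arguments are omitted from $F_{m-2}$.

Equation \eqref{main} turns the known solution of the Glauber chain \cite{Glauber,Brey,Mayer} into statements about the fluid. We find $R(t)\to(h^2/4)\erfc\sqrt{t/\tau_D}$, and an explicit $\xi_4(t)$ that crosses over from $\sqrt{Dt/2}$ to $\xi/2$.

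The difficulty in proving Eq.~\eqref{main} is that length is locally conserved. A defect must borrow $\Delta_b$ from nearby gaps at each hop, and an annihilation releases $2\Delta_a$. The spins are therefore coupled to arbitrarily slow density modes and are not a Markov process. Moreover a defect makes about $\xi^2$ hops in a time $\tau_D$, so even a small bias in each hop could matter. We pair a test function with a flow, as in the potential theory of metastability \cite{BdH}, and use replacement estimates of the kind familiar from hydrodynamic limits \cite{KL}. The new ingredient is the flow. It treats a defect as an extra disk that carries a fixed amount of length along the channel, so that successive hops join exactly.

In Sec.~\ref{statics} we obtain the equilibrium estimates that we need. Equation \eqref{main} is proved in Secs.~\ref{times}--\ref{motion} and applied in Sec.~\ref{overlap}. Its scope is discussed in Sec.~\ref{conclusions}.

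\section{Equilibrium properties}
\label{statics}

Throughout, $A\simeq B$ means $A/B\to1$ as $f\to\infty$, and $c$, $C$ are positive constants independent of $f$. We use the auxiliary scales
\begin{equation}
 \epsilon=f^{-3/4},\qquad \delta=f^{-2/5},\qquad n=\lceil\ln f\rceil .
\end{equation}

Define the gaps by $g_j=x_{j+1}-x_j-a(y_{j+1}-y_j)$. In the equilibrium measure $\mu$ they are independent exponential variables of mean $1/f$. The heights are independent of the gaps and form a reversible Markov chain \cite{Kofke}, in which $y_i,\dots,y_k$ have the density
\begin{equation}
 \psi_1(y_i)\,\psi_1(y_k)\prod_{l=i}^{k-1}\lambda_1^{-1}e^{-fa(y_{l+1}-y_l)} .
 \label{mu}
\end{equation}
Here $\lambda_p$ and $\psi_p$ are the eigenvalues and normalized eigenfunctions of the kernel $e^{-fa(y-y')}$, in decreasing order of $|\lambda_p|$, and $1/\xi=\ln(\lambda_1/|\lambda_2|)$. The leading forms \eqref{eig} and \eqref{theta} below are known \cite{GM,Montero}, but we need them together with uniform bounds.

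Let $\eta=h/2-|y|$ be the distance from the nearer wall. On the upper half of the channel the kernel reduces to $K_s+K_o$ for even functions and $K_s-K_o$ for odd ones, where $K_s$ and $K_o$ connect the same and opposite sides. Put $\hat\eta=fb_0\eta$. Then $e^{fa_0}K_o\to e^{-\hat\eta-\hat\eta'}$, and concavity of $a$ gives $e^{fa_0}K_o\le e^{-c(\hat\eta+\hat\eta')}$. Also $e^{fa_0}K_s\le e^{-f(a_1-a_0)}$. Each rescaled kernel therefore converges in Hilbert--Schmidt norm to one of rank one, so that
\begin{equation}
 \lambda_1\simeq-\lambda_2\simeq\frac{e^{-fa_0}}{2fb_0},\qquad
 \frac{\psi_1}{\sqrt{fb_0}}\to e^{-\hat\eta},\qquad
 \frac{\psi_2}{\sqrt{fb_0}}\to e^{-\hat\eta}\sign y ,
 \label{eig}
\end{equation}
and $\lambda_3=o(\lambda_1)$. The eigenfunctions converge in $L^2(d\hat\eta)$, and also pointwise by the eigenvalue equation.

Now set $v(y)=a(h/2+|y|)-a_0$. Then
\begin{equation}
 a(y-y')-a_0+v(y')-v(y)\ge c\,\eta' ,
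 \label{concave}
\end{equation}
because the left side is concave in $y'$ on each half of the channel, nonnegative at the walls, and at least $a_1-a_0$ at $y'=0$. Let $M=\sup|\psi_p|e^{fv}$, with $p=1$ or 2. The eigenvalue equation gives $M\le Cf\int e^{-cf\eta'}|\psi_p(y')|e^{fv(y')}dy'$. For a large constant $C'$ the region $\eta'>C'/f$ contributes at most $M/2$. The rest contributes $O(\sqrt f)$ by the Cauchy--Schwarz inequality. A lower bound on $\psi_1$ follows by keeping only $y'$ within $1/f$ of the far wall. Thus
\begin{equation}
 c\sqrt f\,e^{-fv}\le\psi_1\le C\sqrt f\,e^{-fv},\qquad|\psi_2|\le C\sqrt f\,e^{-fv}.
 \label{bounds}
\end{equation}
For bounded $k-i$, the density \eqref{mu} is therefore within constant factors of
\begin{equation}
 f^{\,k-i+1}e^{-fH},\qquad H=v(y_i)+v(y_k)+\sum_{l=i}^{k-1}[a(y_{l+1}-y_l)-a_0].
 \label{H}
\end{equation}
On a box in which no height changes sign, $H$ is concave, so it lies above the multilinear interpolation of its values at the vertices.

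For two neighbors on the same side, the vertex values are $\Delta_a$, $\Delta_a+\Delta_b$ and $\Delta_c$ when two, one and none of the disks are at the wall. Hence $H\ge\Delta_a+c(\eta+\eta')$. Dominated convergence then applies to the identities
\[
 \theta=\frac2{\lambda_1}\iint\psi_1K_s\psi_1,\qquad
 (\lambda_1-|\lambda_2|)\int\psi_1\psi_2=2\iint\psi_1K_s\psi_2 ,
\]
in which the integrals run over the upper half of the channel. It gives
\begin{equation}
 \theta\simeq4e^{-f\Delta_a},\qquad 2\theta\xi\to1 .
 \label{theta}
\end{equation}
Over distances of order $\xi$ only $\psi_1$ and $\psi_2$ survive in the transfer matrix, and multiplication by $\sign y$ exchanges them up to an error $o(1)$ in norm. The equal-time spin correlations therefore tend to Eq.~\eqref{static}.

We shall use two further consequences. First, by Eqs.~\eqref{concave} and \eqref{bounds}, the transition density of the chain is at most $Cfe^{-cf\eta'}$. If $\eta\le\epsilon$, the probability of remaining on the same side is exponentially small in $f$. Hence, given any height, each of the following events has conditional probability
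\begin{equation}
 O(e^{-cf\epsilon}):
 \label{rare}
\end{equation}
a specified other disk has $\eta>\epsilon$; a specified bond not involving the given disk is a defect; a specified gap exceeds $\epsilon$. In particular it suffices to prove Eq.~\eqref{main} with $s_j$ in place of $(2/h)(-1)^jy_j$.

Second, the variables $\hat\eta$ of a fixed number of consecutive disks converge in total variation to independent exponentials of rate 2. If we condition on a defect, the same holds with rate 1 for its two disks. This follows from pointwise convergence of the densities and Scheff\'e's lemma.

\section{Time-dependent behavior}
\label{dynamics}

Reflecting Brownian motion in equilibrium is defined by its Dirichlet form \cite{Osada,Tanemura},
\begin{equation}
 \cE(F,G)=\langle\nabla F\cdot\nabla G\rangle ,\qquad \cE(G)=\cE(G,G),
\end{equation}
where $\nabla$ contains the derivatives with respect to the Cartesian coordinates of all the disks. We take the closure of this form from smooth functions of finitely many heights and gaps, bounded together with their derivatives. The associated symmetric Markov semigroup $P_t$ obeys $\partial_t\langle F\,P_tG\rangle=-\cE(F,P_tG)$. Estimates for a general bounded $G$ need only be proved for smooth local $G$, since they pass to the closure. We write $\|\cdot\|$ for the norm in $L^2(\mu)$.

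\subsection{Time scales}
\label{times}

Let $\kappa=\theta D$, with $D$ given by Eq.~\eqref{D}, so that $2\kappa/\xi\simeq1/\tau_D$. We construct a smoothed spin $\tilde s_j$, and a flow $J_j$ that carries a defect across disk $j$. Comparing their norms will show that $\nabla\tilde s_j$ is close to $2\kappa s_{j-1}J_j$.

\emph{The smoothed spin.} A disk crossing the channel passes through a tilted neck between its neighbors, so the reaction coordinate must involve $x_j$ as well as $y_j$. Put $Y_j=(-1)^jy_j$ and $X_j=x_j-(2n)^{-1}\sum_{0<|k|\le n}x_{j+k}$. Let $[w]_b$ denote $w$ clipped to the interval $[-b,b]$, and let $\med$ denote the median. Define
\begin{equation}
 \tilde s_j=\Theta(\zeta_j),\qquad
 \zeta_j=a_1\med(Y_{j-1},Y_j,Y_{j+1})-\tfrac h2\,[4Y_{j-1}/h]_1\,[X_j]_\delta .
\end{equation}
Here $\Theta$ is a Kramers profile \cite{Kramers}: it is continuous, equals $\sign\zeta$ for $|\zeta|\ge\delta$, and has $\Theta'\propto e^{-f\zeta^2/a_1}$ in between. Note that $\tilde s_j=s_j$ when disks $j-1,j,j+1$ are within $\epsilon$ of alternate walls.

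The gradient of $\tilde s_j$ is $O(\sqrt f)$ and vanishes unless $|\med|\le2\delta$. This set is a finite union of boxes on which $H(y_{j-1},y_j,y_{j+1})$ is concave. At vertices where disks $j\pm1$ touch opposite walls, $H\ge\Delta_a+\Delta_b-C\delta^2$. Up to symmetries and errors $O(\delta)$, the other vertices have
\[
 \tfrac2h(Y_{j-1},Y_j,Y_{j+1})=(0,1,-1),\ (0,0,1),\ (0,1,0),\ (0,0,0),
\]
with $H=\Delta_c$, $\Delta_c$, $\Delta_c+\Delta_b$ and $\Delta_c+\Delta_a$, respectively. On the whole set, therefore, $H\ge\Delta_a+\Delta_b-C\delta^2+c\max(\eta_{j-1},\eta_{j+1})$. If disks $j\pm1$ are on the same side, then $H\ge\Delta_c-C\delta$.

Let $\cT_j$ be the event that $|y_j|\le2\delta$, that disks $j\pm1$ are on opposite sides, and that the $2n$ disks on each side of $j$ lie within $\epsilon$ of alternate walls, with all intervening gaps below $\epsilon$. By the bounds just obtained and Eq.~\eqref{rare}, the complement of $\cT_j$ contributes at most
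\begin{equation}
 \kappa f^Ce^{Cf\delta^2-cf\epsilon}=O(\kappa e^{-c'f^{1/4}})
 \label{off}
\end{equation}
to $\|\nabla\tilde s_j\|^2$. On $\cT_j$ we have $X_j=-b_1s_{j-1}Y_j+O(n\epsilon)$. Wherever the gradient is nonzero on this event, $X_j$ is not clipped, and
\[
 \zeta_j=Y_j/a_1+O(n\epsilon),\qquad |\nabla\zeta_j|^2=1+h^2/(8n).
\]
The last term comes from the disks other than $j$.

By Eq.~\eqref{eig}, integration over the heights of the two neighbors gives factors $\Lambda\sqrt{fb_0}\,e^{-f[a(h/2\mp y_j)-a_0]}$, where $\Lambda=2b_0/(b_0+b_1)$. Counting both orientations, the density of $y_j$ on $\cT_j$ is asymptotically
\begin{equation}
 \rho_0\,e^{fy_j^2/a_1^3},\qquad \rho_0=2fb_0\Lambda^2e^{-f(\Delta_a+\Delta_b)} .
\end{equation}
The errors in the exponents, here and in $\Theta'(\zeta_j)$, vanish uniformly because $f\delta n\epsilon$ and $f\delta^3$ tend to zero. Consequently
\begin{equation}
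 \|\nabla\tilde s_j\|^2\simeq\rho_0a_1\int\Theta'(\zeta)^2e^{f\zeta^2/a_1}d\zeta
 \simeq4\rho_0\sqrt{a_1f/\pi}\simeq4\kappa .
 \label{upper}
\end{equation}

\emph{The flow.} To \emph{store} a length $u\ge0$ in a set of $n'$ gaps with sum $\Sigma$ will mean to multiply each of them by $1+u/\Sigma$. This map has Jacobian $(1+u/\Sigma)^{n'-1}$. Applied to equilibrium gaps, it produces a law whose density relative to equilibrium, at the image point, is
\begin{equation}
 e^{fu}(1+u/\Sigma)^{1-n'}\le e^{fu}.
 \label{store}
\end{equation}
For $n'=n$, write $p_n(fu)$ for the mean of $(1+u/\Sigma)^{1-n}$. Since $f\Sigma$ is a sum of $n$ unit exponentials,
\begin{equation}
 p_n(w)\to e^{-w}\ \text{ locally uniformly},\qquad p_n(w)\le C/(1+w^2).
 \label{pn}
\end{equation}
The bound follows from $p_n\le1$ and $(1+u/\Sigma)^{n-1}\ge\binom{n-1}2u^2/\Sigma^2$.

Draw heights and gaps from $\mu$, and denote the average over this draw by $\E$. Let $\omega^j$ be the configuration with heights $\dots,y_{j-1},y_j,y_j,y_{j+1},\dots$, in which the two copies of $y_j$ carry the labels $j$ and $j+1$. Its gaps are the drawn ones, except that the length
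\[
 u_0=\Delta_b+f^{-5/4}
\]
is stored in the gaps with labels in $B_j=\{j+2,j+4,\dots,j+2n\}$. Thus $\omega^j$ contains an added defect, and the added length is $\ell=1+u_0$ for every $j$ and every draw.

We join $\omega^{j-1}$ to $\omega^j$ by a path $\omega(r)$, $0\le r\le1$. Along it the extra disk, labelled $j$, moves from the height of its left neighbor to that of its right neighbor. Let $\ell(r)$ be the increase of the total contact length $\sum a$ over that of the original draw. The surplus $u(r)=\ell-\ell(r)$ is stored with a fraction $1-r$ in $B_{j-1}$ and a fraction $r$ in $B_j$; these two sets are disjoint. Length is then conserved, and only disks $j-1,\dots,j+2n$ move. We must choose the motion of the heights so that $u(r)\ge0$.

Call the draw \emph{regular} if $y_{j-2},\dots,y_{j+1}$ are within $\epsilon$ of alternate walls. In that case multiply the wall distances $\eta,\eta'$ of the two neighbors by $\Lambda_r=1+4r(1-r)(\Lambda-1)$, and place the extra disk at the fraction $r$ of the way between their current heights. At the midpoint,
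\[
 \ell(\tfrac12)=2a_1-a_0+(\eta+\eta')[\Lambda(b_0+b_1)-2b_0]+O(\epsilon^2)=1+\Delta_b+O(\epsilon^2).
\]
Also $\ell(r)=\ell(1-r)$, and $\ell''(r)=h^2[a''(rh)+a''(h-rh)]+O(\epsilon)\le-c$. Since $\epsilon^2\ll f^{-5/4}\ll1/f$, it follows that
\begin{equation}
 u(r)\ge c(r-\tfrac12)^2,\qquad f\,u(\tfrac12+w/\sqrt f)\to h^2w^2/a_1^3 .
 \label{surplus}
\end{equation}

For any other draw, leave the heights of the neighbors fixed and let $d$ be the distance between these heights. If $d>\epsilon$, move the extra disk linearly from one to the other. Then $\ell(r)\le2a(d/2)-a(d)\le1+\Delta_b$, as the middle expression increases with $d$. If $d\le\epsilon$, move it linearly to the farther wall during $r\le\frac12$, and linearly to its destination afterwards. Then $\ell(r)\le2-a(\epsilon)<\ell$.

Define the vector field $J_j$ by requiring that $\langle J_j\cdot Z\rangle=\E\int_0^1\dot\omega(r)\cdot Z(\omega(r))\,dr$ for all bounded vector fields $Z$. For a function $W$ of the spins, let $W^{[j]}$ be its value after disk $j$ has been deleted and the later disks relabelled. Deleting disk $j$ from $\omega(r)$ restores the original spins, so
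\begin{equation}
 \langle W^{[j]}s_{j-1}\,J_j\cdot\nabla G\rangle
 =\E\big\{Ws_{j-1}[G(\omega^j)-G(\omega^{j-1})]\big\}.
 \label{flow}
\end{equation}
This identity is exact.

For regular draws the map from the draw and $r$ to $\omega(r)$ is injective, because $r$ can be read off from three heights. The part of the map acting on heights has Jacobian $\Lambda_r^2[h+O(\epsilon)]$. By Eqs.~\eqref{mu} and \eqref{store}, the image measure has the following density relative to $\mu$:
\begin{equation}
 \frac{\lambda_1e^{f\ell}}{\Lambda_r^2[h+O(\epsilon)]}
 \Big(1+\frac{(1-r)u}{\Sigma_{j-1}}\Big)^{1-n}\Big(1+\frac{ru}{\Sigma_j}\Big)^{1-n}.
 \label{density}
\end{equation}
Here $\Sigma_j$ is the sum of the drawn gaps in $B_j$, and $\lambda_1e^{f\ell}\simeq\Lambda^2/\rho_0$. The squared norm of the regular part of $J_j$ is obtained by multiplying Eq.~\eqref{density} by $|\dot\omega|^2$ and integrating over $r$ and the regular draws.

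The extra disk has bounded speed, and its squared speed tends to $h^2(1+b_1^2)=h^2/a_1^2$ near $r=\frac12$. The other $O(n)$ disks have speeds $O(\epsilon+|r-\frac12|)$. By Eqs.~\eqref{pn} and \eqref{surplus}, their relative contribution is $O(n/f)$. The irregular draws give three further injective pieces, each with density at most $C\lambda_1e^{f\ell}/\epsilon$. By Eq.~\eqref{rare}, their squared norms are $O(f^Ce^{-cf\epsilon}/\kappa)$. Dominated convergence now yields
\begin{equation}
 \|J_j\|^2\simeq\frac{h}{\rho_0a_1^2}\int e^{-fh^2(r-1/2)^2/a_1^3}\,dr
 \simeq\frac1{\rho_0}\sqrt{\frac{\pi}{a_1f}}\simeq\frac1\kappa .
 \label{lower}
\end{equation}

\emph{Comparison.} For a regular draw $\tilde s_j$ changes by $2s_{j-1}$ along the path, so Eq.~\eqref{flow} gives $\langle s_{j-1}J_j\cdot\nabla\tilde s_j\rangle\to2$. With Eqs.~\eqref{upper} and \eqref{lower},
\begin{equation}
 \|\nabla\tilde s_j-2\kappa s_{j-1}J_j\|^2=4\kappa-8\kappa+4\kappa+o(\kappa)=o(\kappa).
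 \label{match}
\end{equation}
We need a summed version. If the functions $V_j$ are uniformly bounded and only $O(\xi)$ of them are nonzero, then
\begin{equation}
 \Big\|\sum_jV_j(\nabla\tilde s_j-2\kappa s_{j-1}J_j)\Big\|^2=o(\kappa\xi),\qquad
 \Big\|\sum_jV_j\nabla\tilde s_j\Big\|^2=O(\kappa\xi).
 \label{summed}
\end{equation}
To see this, split the $j$th term into three parts.
\begin{enumerate}
\item The components on disk $j$. These are orthogonal for different $j$, and Eqs.~\eqref{match} and \eqref{upper} bound them.
\item The other components of $\nabla\tilde s_j$ on $\cT_j$, of squared norm $O(\kappa/n)$. These are also orthogonal: for $0<|j-k|\le2n$ the events $\cT_j$ and $\cT_k$ are disjoint, and for $|j-k|>2n$ different disks are involved.
\item The remainder, of squared norm $O(\kappa n/f)$ by Eq.~\eqref{off} and the estimates for $J_j$. Each disk appears in $O(n)$ terms, so the sum has squared norm $O(\kappa\xi n^2/f)$.
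\end{enumerate}

\subsection{Creation and annihilation of defects}
\label{replacement}

The defect in $\omega^j$ is artificial. We now show that a slowly varying function cannot distinguish it from a thermal defect, and that adding it next to an existing defect is equivalent to removing both.

Let $\cD_j$ be the event $s_j\ne s_{j+1}$. For $|G|\le C$, write $A\doteq B$ to mean
\[
 |A-B|\le o(1)\big[1+\sqrt{\tau_D\cE(G)}\,\big],
\]
uniformly in $G$. Let $F_j$ be uniformly bounded functions of the spins, of which $O(\xi)$ are nonzero. We claim that
\begin{align}
 \frac1\xi\sum_j\E[(F_jG)(\omega^j)]&\doteq\frac1\xi\sum_j\langle F_jG\,|\,\cD_j\rangle ,\label{repA}\\
 \frac1\xi\sum_j\E[(F_jG)(\omega^j)\,|\,\cD_{j-1}]&\doteq\frac1\xi\sum_j\langle F_jG\rangle ,\label{repB}
\end{align}
provided that in Eq.~\eqref{repB} $F_j$ does not depend on $s_j$.

Consider disks $j-2,\dots,j+2$ of $\omega^j$. With probability $1-o(1)$ their sides are, up to reflection, $(+,-,+,+,-)$ in the first case and $(-,+,+,+,-)$ in the second. Choose new heights for the middle three disks, with independent exponential variables $\hat\eta$ conditioned on $\eta\le\epsilon$. In the first case keep the sides and use the rates $2,1,1$. In the second put disk $j$ on the other side and use the rates $2,2,2$.

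By the last paragraph of Sec.~\ref{statics}, the law of the five heights is now within $o(1)$, in total variation, of their law on the right side of the claim. The same is true of the entire sequence of heights, since its conditional law given these five is the same Markov law. Let $\Omega$ be the event that the old pattern of sides is as stated and the five old wall distances are at most $\epsilon$. It has probability $1-o(1)$.

On $\Omega$, interpolate linearly from the old heights to the new ones, with parameter $r$. Let $e(r)$ be the contact length of the four bonds minus $4a_0$. Then
\[
 e(0)\le2\Delta_a+C\epsilon,\qquad e(r)\le e(0)+C\epsilon r .
\]
For the two bonds of a disk that crosses the channel, the second bound follows from concavity of $a$, whose initial slope is $O(\epsilon)$. For the other bonds it holds because the heights move by at most $\epsilon$.

Reduce the length stored in $B_j$ to $(1-r)u_0$. Store
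\[
 u'(r)=ru_0+e(0)-e(r)\ge0
\]
in the $\lceil f^3\rceil$ gaps that follow $B_j$. This path conserves length and moves $O(f^3)$ disks at bounded speeds. At its end $B_j$ has its equilibrium law, while the sum of the $\lceil f^3\rceil$ gaps has been shifted by $O(1)$ with their ratios unchanged. That sum has a gamma distribution of width $\sqrt f$, so the shift changes the law by $O(f^{-1/2})$ in total variation. The final configuration therefore has the required law up to $o(1)$, and $F_j$ has not changed.

It remains to bound the change in $G$. The four distinct old heights and the three new ones have densities at most $f^C$ on $\Omega$. It follows that the five interpolated heights have density at most $f^C/r$. For $r\ge\frac12$ this is seen by conditioning on the old heights. For $r\le\frac12$, condition on the new heights of disks $j-1$ and $j$; the remaining five variables are mapped linearly with determinant $r(1-r)^2$.

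By Eq.~\eqref{H}, the equilibrium density of these five heights is at least $e^{-fe(r)-o(f)}$. The total stored length is at most $\Delta_c-e(r)+C\epsilon$. By Eq.~\eqref{store}, the law of the configuration at $r$, restricted to $\Omega$, is thus bounded by $r^{-1}e^{f\Delta_c+o(f)}\mu$. Let $\cE_j(G)$ be the part of $\cE(G)$ that comes from the moving disks. The Cauchy--Schwarz inequality at each $r$ bounds the mean absolute change of $G$ on $\Omega$ by
\[
 f^C\int_0^1\big[r^{-1}e^{f\Delta_c+o(f)}\cE_j(G)\big]^{1/2}dr\le e^{o(f)}\sqrt{\tau_D\cE_j(G)} .
\]
Since $\sum_j\cE_j\le Cf^3\cE$, summing over $j$ and dividing by $\xi$ gives at most $e^{o(f)}\xi^{-1/2}\sqrt{\tau_D\cE(G)}$. As $\xi$ grows exponentially with $f$, this proves Eqs.~\eqref{repA} and \eqref{repB}.

\subsection{Equations of motion}
\label{motion}

Fix a smooth antisymmetric function $\Phi$ of compact support on $\mathbb R^m$, and put
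\begin{equation}
 U=\xi^{-m}\sum_{j_1<\dots<j_m}\Phi(j_1/\xi,\dots,j_m/\xi)\,\tilde s_{j_1}\cdots\tilde s_{j_m}.
\end{equation}
We shall evaluate $\cE(U,G)$. For $\mathbf k=(k_1<\dots<k_{m-1})$, let $s_{\mathbf k}$ be the product of the corresponding spins, and let $N_j(\mathbf k)$ count the $k_i$ that exceed $j$. Define
\[
 W_j=\xi^{1-m}\sum_{\mathbf k}\Phi(\mathbf k/\xi,j/\xi)\,s_{\mathbf k},\qquad
 V_j=\xi^{1-m}\sum_{\mathbf k}(-1)^{N_j(\mathbf k)}\Phi(\mathbf k/\xi,j/\xi)\,s_{\mathbf k},
\]
and define $W_j'$ and $V_j'$ in the same way with $\partial_m\Phi$ in place of $\Phi$. All four are uniformly bounded. Deleting disk $j$ replaces $s_k$ by $-s_{k+1}$ for $k\ge j$, so
\[
 W_j^{[j]}=V_j+O(1/\xi),\qquad (W_j')^{[j]}=V_j'+O(1/\xi).
\]

By antisymmetry, $\nabla U=\xi^{-1}\sum_j\tilde V_j\nabla\tilde s_j$, where $\tilde V_j$ is $V_j$ formed from the smoothed spins. Given the disks within $n$ of $j$, on which $\nabla\tilde s_j$ depends, Eq.~\eqref{rare} shows that the mean square of $\tilde V_j-W_j^{[j]}$ is $O(n/\xi+e^{-cf\epsilon})=o(1/n)$. Each disk appears in $O(n)$ of the gradients, so $\|\sum_j(\tilde V_j-W_j^{[j]})\nabla\tilde s_j\|^2=o(\kappa\xi)$. We can now apply Eqs.~\eqref{summed} and \eqref{flow}, and sum by parts:
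\begin{align}
 \tau_D\cE(U,G)&\doteq\sum_j\E\big\{W_js_{j-1}[G(\omega^j)-G(\omega^{j-1})]\big\}\nonumber\\
 &=-\sum_j\E\big[(W_{j+1}-W_j)s_jG(\omega^j)\big]
   +2\theta\sum_j\E\big[W_js_{j-1}G(\omega^j)\,\big|\,\cD_{j-1}\big].
\end{align}
Here $W_{j+1}-W_j=W_j'/\xi+O(\xi^{-2})$. Use Eq.~\eqref{repA} in the first sum and Eq.~\eqref{repB} in the second. Since $2\theta\xi\to1$ and $2s_j1_{\cD_j}=s_j-s_{j+1}$, a further summation by parts gives
\begin{equation}
 \tau_D\cE(U,G)\doteq-\sum_j\big\langle(V_j'-V_{j-1}')s_jG\big\rangle+\frac1\xi\sum_j\langle V_js_{j-1}G\rangle .
 \label{parts}
\end{equation}

Set $F_m(z)=\langle G\prod_is_{\lfloor\xi z_i\rfloor}\rangle$. These functions are asymptotically equicontinuous in $z$, because $\langle|s_j-s_k|\rangle\le2\theta|j-k|$. Up to $o(1)$, the last term of Eq.~\eqref{parts} is $m\int\Phi F_m$, integrated over $z_1<\dots<z_m$. In $V_j'-V_{j-1}'$ the terms with $j\notin\mathbf k$ keep their sign and produce second derivatives of $\Phi$. A term with $k_i=j$ changes sign. It produces $2\partial_{i+1}\Phi=(\partial_{i+1}-\partial_i)\Phi$, evaluated at ordered arguments with $z_i=z_{i+1}$, and two spins drop out because $s_j^2=1$. Hence
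\begin{equation}
 -\tau_D\cE(U,G)\doteq\int F_m\Big(\sum_i\partial_i^2-m\Big)\Phi
 +\sum_{i=1}^{m-1}\int_{z_i=z_{i+1}}F_{m-2}\,(\partial_{i+1}-\partial_i)\Phi ,
 \label{weak}
\end{equation}
where each boundary integral runs over the $m-1$ distinct ordered coordinates. By Green's formula, and because $\Phi$ vanishes on the boundary, this is the weak form of the right side of Eq.~\eqref{hier}, including its boundary condition.

We now take $G=P_{\tau_DT}G_0$, where $|G_0|\le1$ and $G_0$ may depend on $f$. The left side of Eq.~\eqref{weak} is then $\partial_T\langle UG\rangle$, and $\langle UG\rangle=\int\Phi F_m+o(1)$. Since $\int_0^\infty\tau_D\cE(G)\,dT\le\frac12$, the error in Eq.~\eqref{weak} integrates to $o(1)$ over any bounded interval of $T$.

The $F_m$ are also asymptotically equicontinuous in $T$. Indeed, take $m=1$ and let $\Phi$ be a narrow bump of unit integral about $z$. Then $U$ is close to $s_{\lfloor\xi z\rfloor}$ in mean square, and Eq.~\eqref{summed} gives $\langle|U(t)-U(0)|^2\rangle\le2t\cE(U)=O(t/\tau_D)$. Every sequence $f\to\infty$ therefore has a subsequence along which all the $F_m$ converge locally uniformly to bounded weak solutions of Eq.~\eqref{hier}.

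These solutions are determined by their initial values. Suppose that two of them agree at order $m-2$. Their difference at order $m$, extended antisymmetrically, is a bounded weak solution of $\partial_TF=(\sum_i\partial_i^2-m)F$ on $\mathbb R^m$ with zero initial value, and so vanishes. The induction starts because $F_0$ is constant and $F_1$ has no boundary term.

Finally, let $A_1,\dots,A_p$ be products of spins observed at times $t_1<\dots<t_p$. Their correlation is $\langle A_pP_{t_p-t_{p-1}}G_0\rangle$, with $G_0=A_{p-1}P_{t_{p-1}-t_{p-2}}\cdots A_1$ and $|G_0|\le1$. The initial values of the corresponding $F_m$ are correlations involving only $p-1$ times. Induction on $p$, starting from Eq.~\eqref{static}, completes the proof of Eq.~\eqref{main}.

\subsection{Overlap correlations}
\label{overlap}

We can now evaluate the quantities studied in Ref.~\cite{RGM} at any fixed $T=t/\tau_D$. By Eqs.~\eqref{static} and \eqref{hier}, the two-point function is
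\begin{equation}
 \Gamma(z,T)=\langle S(0,0)S(z,T)\rangle=\frac1\pi\int\frac{e^{iqz-(1+q^2)T}}{1+q^2}\,dq .
\end{equation}
Setting $z=0$ gives the autocorrelation function and the mean-square displacement:
\begin{equation}
 R(t)\to\frac{h^2}4\erfc\sqrt T,\qquad
 \langle|y_j(t)-y_j(0)|^2\rangle\to\frac{h^2}2\erf\sqrt T .
 \label{R}
\end{equation}
For small $T$ the displacement is $h^2\sqrt{T/\pi}$. This is the square-root law seen in Ref.~\cite{RGM}, now with its coefficient. For large $T$, $\erfc\sqrt T\sim e^{-T}/\sqrt{\pi T}$, so the limiting decay is not a stretched exponential.

For the four-point function take $z>0$ and $z_1\le z_2$. Then
\begin{equation}
 \langle S(0,0)S(z,0)S(z_1,T)S(z_2,T)\rangle
 =e^{-z-(z_2-z_1)}+\Gamma(z_1,T)\Gamma(z_2-z,T)-\Gamma(z_2,T)\Gamma(z_1-z,T).
\end{equation}
Indeed, the right side solves Eq.~\eqref{hier}, and at $T=0$ it reduces to Eq.~\eqref{static} for each ordering of the four points. The covariance of the local overlaps $s_j(0)s_j(t)$ at separation $z\xi$ therefore tends to
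\begin{equation}
 G_4(z,T)=e^{-2|z|}-\Gamma(z,T)^2 .
 \label{G4}
\end{equation}
For the Glauber chain itself this factorization was found by Mayer, Sollich, Berthier and Garrahan \cite{Mayer}.

Consider $N=\lfloor L\xi\rfloor$ consecutive disks of the infinite system. As in Ref.~\cite{RGM}, let $Q(t)$ be the fraction of them that are on the same side at times 0 and $t$, and let $\chi_4=N\operatorname{Var}Q$. We take $f\to\infty$ and then $L\to\infty$. The Fourier transform of the overlap covariance is then proportional to $1-k^2\xi_4^2+O(k^4)$, which defines $\xi_4$. In terms of the moments $M_p(T)=\int z^pG_4\,dz$,
\begin{equation}
 \frac{\chi_4(t)}\xi\to\frac{M_0(T)}4,\qquad
 \frac{\xi_4(t)}{\xi}\to\sqrt{\frac{M_2(T)}{2M_0(T)}} .
 \label{xi4}
\end{equation}

To evaluate the moments, put $I_p=\pi^{-1}\int e^{-2T(1+q^2)}(1+q^2)^{-p}dq$. Parseval's identity gives
\[
 \int\Gamma^2dz=2I_2,\qquad
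 \int z^2\Gamma^2dz=8\big[T^2(I_1-I_2)+2T(I_2-I_3)+I_3-I_4\big].
\]
We have $I_0=e^{-2T}/\sqrt{2\pi T}$ and $I_1=\erfc\sqrt{2T}$. Integration by parts gives $I_p=4T(I_{p-1}-I_p)+2p(I_p-I_{p+1})$. The results are
\begin{align}
 M_0&=1-(1-4T)\erfc\sqrt{2T}-2\sqrt{2T/\pi}\;e^{-2T},\\
 M_2&=\tfrac12-\big(\tfrac12-4T^2-\tfrac{16}3T^3\big)\erfc\sqrt{2T}
      -\big(1+\tfrac43T+\tfrac83T^2\big)\sqrt{2T/\pi}\;e^{-2T}.
\end{align}

For small $T$, $M_0\sim4T$ and $M_2\sim4T^2$, so that
\begin{equation}
 \chi_4\approx\xi\,t/\tau_D,\qquad \xi_4\approx\sqrt{Dt/2}.
\end{equation}
In this regime the dynamical length measures the distance explored by one defect and does not involve $\xi$. At $t=\tau_D$ the formulas give $\chi_4\approx0.23\,\xi$ and $\xi_4\approx0.44\,\xi$. The values $\xi/4$ and $\xi/2$ of Ref.~\cite{RGM} are recovered as $T\to\infty$.

\section{Conclusions}
\label{conclusions}

For Brownian disks, the defect description of the narrow channel becomes exact at high pressure. It holds for every width at which only neighbors interact, and for transverse correlations of any order at any number of times. Geometry alone fixes the unit of time, Eq.~\eqref{D}. Although every hop borrows a conserved quantity, the density modes leave no trace in the limit. The proportionality between the dynamical and static lengths found in Ref.~\cite{RGM} is the long-time end of a scaling law, Eq.~\eqref{xi4}, that holds at every fixed $t/\tau_D$.

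The result has two limitations. First, it is a limit $f\to\infty$ at fixed $t/\tau_D$ and fixed separation in units of $\xi$. We have not estimated the corrections near the onset of caging. Nor does Eq.~\eqref{R} exclude a slower tail of vanishing amplitude when $t\to\infty$ at fixed $f$.

Second, the proof uses the Dirichlet form and does not cover ballistic disks. We conjecture that Eq.~\eqref{main} holds for them too, with a different prefactor in $D$. The square-root growth and the plateau values reported in Ref.~\cite{RGM} are consistent with this. The conjecture can be tested without knowing the prefactor, because eliminating $T$ between Eqs.~\eqref{R} and \eqref{xi4} gives $\chi_4/\xi$ and $\xi_4/\xi$ as parameter-free functions of $R(t)/R(0)$.

\end{document}
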